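\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\del}{\partial}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\KK}{K(\mathrm{links},\ast)}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\EH}{\mathit{EH}}

\begin{document}

\title{Murasugi sums are stably connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K18, 57K33}

\begin{abstract}
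We prove that any Murasugi sum of two links is related to their connected sum by plumbing and deplumbing positive Hopf bands. A link invariant is therefore multiplicative under all Murasugi sums once it is multiplicative under these two operations. We also extend the Giroux--Goodman theorem from fiber surfaces to all minimal genus Seifert surfaces. This gives a presentation of the Grothendieck group of links of Cheng, Hedden and Sarkar, and answers their three questions about it. In particular, every non-zero finite-dimensional graded vector space is the top group of the knot Floer homology of a knot.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Murasugi sum} glues two Seifert surfaces along a polygon \cite{Mu}. A bigon gives the boundary connected sum, and a square gives a plumbing. The resulting link depends heavily on the surfaces and on the polygon, yet many invariants cannot tell it from a connected sum. This is so for the extremal coefficient of the Alexander polynomial, for genus and fiberedness by work of Gabai \cite{Ga2,Ga3}, and for the rank of the top group of knot Floer homology by work of Ni \cite{Ni} and Juh\'asz \cite{Ju2}. Cheng, Hedden and Sarkar \cite{CHS} added the Maslov grading of that group, and the condition $\tau=g$. L\'opez-Neumann and van der Veen \cite{LV} added the top coefficient of the Links--Gould invariant, in the case of plumbings. Each of these results has its own proof, adapted to the invariant at hand.

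For fibered links there is a common explanation. Giroux and Goodman \cite{GG} proved that any two fiber surfaces in $S^3$ become isotopic after Hopf bands are plumbed onto them. We give an explanation that applies to all links.

A \emph{Seifert surface} is a compact oriented surface in $S^3$ with no closed components. It may be disconnected. It is \emph{minimal} if it has the largest Euler characteristic among Seifert surfaces with its boundary; these are the minimal index surfaces of \cite{CHS}. We write $H^\pm$ for the two Hopf bands, and also for their boundaries. Two Seifert surfaces are \emph{stably equivalent} if they become isotopic after repeatedly plumbing Hopf bands onto each, and \emph{positively} stably equivalent if this can be done with $H^+$ alone.

\begin{thm}\label{thm:sum}
Let $R=R_1*R_2$ be a Murasugi sum of Seifert surfaces. Let $R_1\natural R_2$ be any boundary connected sum along the components that contain the polygon. Then the $(2,1)$-cable of $\del R$, with respect to the framing given by $R$, bounds two Seifert surfaces of equal Euler characteristic. One is positively stably equivalent to $R$, and the other to $R_1\natural R_2$. If $R_1$ and $R_2$ are minimal, or connected, then so are all the surfaces involved.
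\end{thm}

Thus one can pass from $L_1*L_2$ to $L_1\#L_2$ by plumbing and deplumbing positive Hopf bands, changing the Seifert surface once along the way. That change cannot be avoided (Remark~\ref{rem:change}). For knots, the theorem says that the Murasugi sum along minimal surfaces becomes a well-defined operation once Hopf plumbing is ignored. It also yields a general principle.

\begin{cor}\label{cor:principle}
Let $f$ be a function from connected Seifert surfaces, or from minimal ones, to a commutative monoid, such that $f(R)$ depends only on the link type of $\del R$ and on $\chi(R)$. Suppose that $f$ is multiplicative under boundary connected sums and under plumbings with $H^+$, and that $f(H^+)$ is cancellable. Then $f$ is multiplicative under all Murasugi sums.
\end{cor}

This reduces both main theorems of \cite{CHS} to the cases of a connected sum and of a single positive Hopf band. It also applies where the general case was open. For a connected Seifert surface $R$, let $\mathrm{top}(R)\in\Z[q^{\pm1}]$ be the coefficient of the Links--Gould invariant of $\del R$ in the highest degree that the genus bound for $R$ allows, normalized as in \cite{LV}. It is shown there that $\mathrm{top}$ is multiplicative under plumbing, which includes boundary connected sum, and is a unit on fiber surfaces. The following extension was expected in \cite{LV}.

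\begin{cor}\label{cor:LG}
The top coefficient of the Links--Gould invariant is multiplicative under all Murasugi sums.
\end{cor}

Our second result classifies minimal Seifert surfaces up to stable equivalence. Cutting $S^3$ open along $R$ gives a sutured manifold $M(R)$, which we regard as a submanifold of $S^3$. We \emph{reduce} it by decomposing along product disks and discarding product balls. The normal direction to $R$ determines a relative $\Spinc$ structure on the exterior of $M(R)$, and of each of its reductions. We call a sutured submanifold $N\subset S^3$, together with a relative $\Spinc$ structure $\s$ on its exterior, a \emph{pair}. Precise definitions are in Section~\ref{sec:adapted}.

\begin{thm}\label{thm:surfaces}
Reducing the complement as far as possible gives a bijection
\[
\frac{\{\text{minimal Seifert surfaces of non-split links}\}}{\text{stable equivalence}}
\;\longleftrightarrow\;
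\frac{\{\text{reduced taut pairs }(N,\s)\}}{\text{isotopy}}.
\]
\end{thm}

The fiber surfaces correspond to $N=\varnothing$, and this case is the Giroux--Goodman theorem for $S^3$. Our proof runs their argument with partial open books in place of open books.

Cheng, Hedden and Sarkar define the \emph{Grothendieck group} $\KK$ to be the abelian group generated by link types, subject to $[L_1*L_2]=[L_1]+[L_2]$ for all Murasugi sums along minimal surfaces. They pose the problem of determining this group, ideally through a presentation \cite[Problem~1.8]{CHS}. By Corollary~\ref{cor:principle}, the relations from connected sums and positive Hopf plumbings already imply all the others. We can also give a presentation in which neither links nor Murasugi sums appear. Let $\G$ be the abelian group generated by the isotopy classes of taut pairs, with the following relations:
\begin{itemize}[leftmargin=*]
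\item a pair equals each of its reductions;
\item a pair equals the result of cutting it along a horizontal surface;
\item a split union of two pairs equals their sum.
\end{itemize}

\begin{thm}\label{thm:links}
Non-split links, modulo plumbing Hopf bands onto minimal surfaces, correspond bijectively to taut pairs, modulo isotopy, reduction and cutting along horizontal surfaces. Moreover,
\[
\KK\cong\Z^3\oplus\G,
\]
where $\Z^3$ is generated by $H^+$, $H^-$ and the two-component unlink.
\end{thm}

The idea of cutting along several Seifert surfaces and then removing products is central to the work of Agol and Zhang on guts \cite{AZ}. Here the embedding in $S^3$ and the $\Spinc$ structure must be retained as well.

Two homomorphisms on $\KK$ are considered in \cite{CHS}. The first, $P$, takes values in the multiplicative group $\Q^\times_{>0}(t)$ of quotients of non-zero Laurent polynomials with non-negative coefficients. On a knot of genus $g$ it is the Poincar\'e polynomial
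\[
P(K)=\sum_d\dim_{\F_2}\HFK_d(K,g)\,t^d
\]
of the top group. The second sends a link to $B(L)=1-\chi(R)$, for $R$ minimal; this is the first Betti number when $R$ is connected. The freedom to choose $\s$ in Theorem~\ref{thm:surfaces} lets us solve the geography problem for the top group \cite[Question~1.4]{CHS}.

\begin{thm}\label{thm:geography}
Every non-zero Laurent polynomial with non-negative integer coefficients equals $P(K)$ for some knot $K\subset S^3$.
\end{thm}

In particular, the image of $P$ contains the elements $(1+t^{2^j})/2$, $j\geq0$. These are independent and equal $1$ at $t=1$, which answers \cite[Question~1.10]{CHS} in the affirmative. The remaining question \cite[Question~1.9]{CHS} is whether $P\oplus B$ is an isomorphism. A negative answer was predicted in \cite{OSSS}, conditionally on a conjectured multiplicativity property of the series $F_K$.

\begin{thm}\label{thm:kernel}
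The homomorphism $P\oplus B\colon\KK\to\Q^\times_{>0}(t)\oplus\Z$ is surjective, and its kernel has a free direct summand of infinite rank. Hyperbolic links do not generate $\KK$.
\end{thm}

Theorem~\ref{thm:links} supplies the presentation asked for in \cite{CHS}, but we have not determined the abstract isomorphism type of the group. We do not even know whether it has torsion.

\begin{ques}
Is $\G$ a free abelian group?
\end{ques}

\noindent\textbf{Outline:} In Section~\ref{sec:adapted} we relate Seifert surfaces to pairs and to partial open books. In Section~\ref{sec:two} we construct the two Seifert surfaces of Theorem~\ref{thm:sum} and identify the contact structures they support. Section~\ref{sec:main} contains the proofs of the main theorems, and Section~\ref{sec:geo} those of Theorems~\ref{thm:geography} and~\ref{thm:kernel}.

\section{Seifert surfaces adapted to sutured submanifolds}\label{sec:adapted}

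\subsection{Pairs}
We use Gabai's sutured manifolds \cite{Ga1}. The boundary of a sutured manifold $N$ consists of annuli, called the \emph{sutures}, and two surfaces $\del_\pm N$. We require that $\del_\pm N$ have no closed components. A \emph{product} is a sutured manifold $Q\times I$ with sutures $\del Q\times I$, and $\del_t$ denotes its vertical vector field. A \emph{product disk} is a properly embedded disk meeting the sutures in two spanning arcs. We call $N$ \emph{taut} if it is irreducible and $\del_\pm N$ are incompressible and norm-minimizing.

Let $N\subset S^3$ be a sutured submanifold, possibly disconnected or empty. Its \emph{exterior} $C$ is the closure of $S^3\setminus N$, and has the same sutures. Along $\del N$, fix a vector field that enters $N$ through $\del_-N$, leaves through $\del_+N$, and crosses each suture from $\del_-N$ to $\del_+N$. A \emph{$\Spinc$ structure} $\s$ on $C$ is a nowhere zero extension of this field, up to homotopy rel $\del C$ in the complement of finitely many balls. When such extensions exist, the $\Spinc$ structures form an affine space over $H_1(C)$. We call $(N,\s)$ a \emph{pair}, and say it is taut if $N$ is.

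Let $R$ be a Seifert surface for $L$, let $V$ be a tubular neighborhood of $L$, and let $X$ be the closure of $S^3\setminus V$. Then $M(R)$ is obtained from $X$ by removing a slab $R\times I$. Its exterior $C(R)=V\cup(R\times I)$ is a regular neighborhood of $R$. We define $\s(R)$ by the vector field that equals $\del_t$ on the slab and, on $V$, turns from the meridional direction at $\del V$ to the direction of $L$ at the core.

We need two ways of removing a product from a pair $(N,\s)$. In both, we extend $\s$ over the removed product by $\del_t$.

\begin{defn}\label{def:moves}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item Suppose that $N=N'\cup(Q\times I)$, where $Q\times I$ contains all the sutures of $N$ and meets $N'$ exactly in the sutures of $N'$. Suppose also that every component of $Q\times I$ contains a suture of $N$. Then $N$ \emph{reduces} to $N'$. Equivalently, $N'$ is obtained by decomposing along product disks and discarding product balls.
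\item A \emph{horizontal surface} is a properly embedded oriented surface $S\subset N$ with no closed components, whose boundary consists of the oriented cores of the sutures, and with $\chi(S)=\chi(\del_+N)$. We do not require $S$ to separate. \emph{Cutting} along $S$ removes a slab $S\times I$, and we write $N|S$ for the result.
\end{enumerate}
A Seifert surface $R$ is \emph{adapted} to $(N,\s)$ if $(M(R),\s(R))$ reduces to $(N,\s)$.
\end{defn}

We use the following results of Gabai \cite{Ga1,Ga2,Ga3}.
\begin{enumerate}[leftmargin=*,label=(T\arabic*)]
\item\label{T1} If $N$ reduces to $N'$, then $N$ is taut if and only if $N'$ is.
\item\label{T2} $M(R)$ is taut if and only if $R$ is minimal and $\del R$ is non-split.
\item\label{T3} A Murasugi sum is minimal if and only if both summands are.
\end{enumerate}

Call a taut pair \emph{reduced} if it has no ball components and each of its product disks cuts off a product ball.

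\begin{lem}\label{lem:reduced}
Every taut pair reduces to a reduced pair, which is unique up to isotopy.
\end{lem}

\begin{proof}
A boundary-parallel product disk in a taut manifold cuts off a product ball, and a compact irreducible manifold can be cut along essential disks only finitely many times. This gives existence.

Suppose that $N=N_i\cup(Q_i\times I)$ with $N_i$ reduced, for $i=1,2$. The sutures of $N_1$ are incompressible annuli in $N$. The product $Q_2\times I$ is built from a collar of the sutures of $N$ by adding neighborhoods of disjoint product disks, and then product balls. Isotope these disks to meet the sutures of $N_1$ minimally. The usual innermost arguments remove all circles and non-spanning arcs of intersection. Any remaining intersection with $N_1$ would consist of product disks in $N_1$. These cut off product balls, so they too could be removed. Hence the disks miss $N_1$. The product balls then miss $N_1$ as well, since its sutures are incompressible.

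Product disks in a product are isotopic to vertical ones, so we may assume that $Q_2\subset Q_1$. Then $N_2$ reduces to $N_1$. Since $N_2$ is reduced, this reduction only removes collars of the sutures. The two $\Spinc$ structures agree, as both extend $\s$ by the vertical field.
\end{proof}

A pair is a \emph{split union} if a sphere in its exterior separates $N$ into $N_1$ and $N_2$. If $N$ is taut, then $\chi(\del_+N_i)=\chi(\del_-N_i)$, so the vector field on the sphere extends over a ball on either side. In this way $\s$ determines $\Spinc$ structures $\s_i$ on the exteriors $C_i$ of the $N_i$. We have $C=C_1\#C_2$ and $\s=\s_1\#\s_2$.

\subsection{Partial open books}
Suppose that $M(R)$ reduces to a non-empty $N$. Then the decomposition
\[
C=C(R)\cup(Q\times I)
\]
is a \emph{partial open book} for $C$ with page $R$, in the sense of Honda, Kazez and Mati\'c \cite{HKM1}. Conversely, every partial open book for $C$ arises in this way. The piece $Q\times I$ is attached to $C(R)$ as a union of $2$-handles, so each component of $C$ contains exactly one component of $R$.

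The partial open book \emph{supports} a contact structure $\eta(R,N)$ on $C$, with convex boundary divided by the sutures. Up to isotopy, it is the unique such structure that restricts to the standard tight structure on each of the two products $C(R)$ and $Q\times I$. On a product, the standard structure is $\ker(dt+\lambda)$ for a Liouville form $\lambda$, and is transverse to $\del_t$. So if $R$ is adapted to $(N,\s)$, then the positive normal to $\eta(R,N)$ represents $\s$.

Positive stabilization of the partial open book is the plumbing of $H^+$ onto $R$. The relative Giroux correspondence therefore takes the following form.

\begin{thm}[{\cite[Section~1]{HKM1}; see also \cite{EO,BHH}}]\label{thm:giroux}
Every contact structure on $C$ with convex boundary divided by the sutures is isotopic to $\eta(R,N)$ for some $R$. The structures $\eta(R,N)$ and $\eta(R',N)$ are isotopic if and only if $R$ and $R'$ become isotopic in $C$ after plumbing positive Hopf bands onto each.
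\end{thm}

For $N=\varnothing$ we use ordinary open books, and the statement is the usual Giroux correspondence.

\begin{prop}\label{prop:adapted}
Every pair has an adapted Seifert surface. Any two surfaces adapted to the same pair are stably equivalent.
\end{prop}

\begin{proof}
We follow \cite{GG}. By Eliashberg \cite{El1}, every homotopy class rel boundary of plane fields on $C$ contains a contact structure. Moreover, two contact structures in the same class are isotopic if they are overtwisted on every component. The first fact and Theorem~\ref{thm:giroux} give an adapted surface.

Now let $R$ and $R'$ be adapted to $(N,\s)$. After an isotopy, $\eta(R,N)$ and $\eta(R',N)$ agree near $\del C$. They have the same $\Spinc$ structure. So on each component of $C$ their homotopy classes differ by an element of $\pi_3(S^2)\cong\Z$, acting by connected sum.

Let $\xi_-$ be the contact structure on $S^3$ supported by $H^-$. It is overtwisted, and its Hopf invariant differs by one from that of the standard structure. Taking the boundary connected sum of a component of the page with $H^-$ takes the connected sum of the supported structure with $\xi_-$, in the corresponding component of $C$. Do this to both $R$ and $R'$, at least once in each component, and as often as is needed to make the supported structures homotopic. They are then isotopic, and Theorem~\ref{thm:giroux} provides a common positive stabilization.
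\end{proof}

\section{Two surfaces for one link}\label{sec:two}

\subsection{Cables}
Let $R$ and $R'$ be Seifert surfaces for $L$ that are disjoint in $X$ and have the same Euler characteristic. Then $R'$ is a horizontal surface in $M(R)$. We now build a single Seifert surface whose complement reduces to $M(R)|R'$.

Give each component of $V$ positively oriented coordinates $(z,\varphi)$, with $|z|\leq1$ and $\varphi\in S^1$ running along $L$, such that $R$ and $R'$ meet its boundary in the longitudes $z=\pm1$. The $(2,1)$-cable $L^c$ of $L$ is given in each component by $z^2=\frac14e^{i\varphi}$. The argument of $z^2-\frac14e^{i\varphi}$ fibers $V\setminus L^c$ over the circle. A fiber $\Pi$ has one pair of pants in each component of $V$, bounded by the cable and, after a small isotopy, by the two longitudes. Define
\[
c(R,R')=R\cup R'\cup\Pi .
\]
We write $c(R,R)$ for the case in which $R'$ is a parallel copy of $R$. The surfaces $c(R,R)$ and $c(R,R')$ have the same boundary $L^c$ and the same Euler characteristic.

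\begin{lem}\label{lem:cable}
The surface $c(R,R')$ is adapted to the pair obtained by cutting $(M(R),\s(R))$ along $R'$. The surface $c(R,R)$ is adapted to $(M(R),\s(R))$.
\end{lem}

\begin{proof}
Cutting $V\setminus L^c$ along $\Pi$ leaves $\Pi\times I$. Hence
\[
M(c(R,R'))=\big(M(R)|R'\big)\cup(\Pi\times I).
\]
Each component of $\Pi$ has a boundary circle on $L^c$, so this is a reduction.

The exterior of $M(R)|R'$ is the union of $V$ and the slabs around $R$ and $R'$. We must compare two vector fields on it, one induced by $\s(c(R,R'))$ and the other by $\s(R)$. Both equal $\del_t$ on the slabs, and both may be taken meridional on $\del V$. Inside $V$, each is given by one fixed model, which is the same for all components of $V$. The difference of the two $\Spinc$ structures is therefore $k[L]$ for some integer $k$. This class vanishes, because $L$ bounds $R$ in the exterior.

If $R'$ is parallel to $R$, then $M(R)|R'$ is the disjoint union of $R\times I$ and a copy of $M(R)$. Discarding the product is a further reduction.
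\end{proof}

\subsection{The dual surface of a Murasugi sum}
Let $R=R_1*R_2$. By definition, a sphere divides $S^3$ into balls $W_1$ and $W_2$, with $R_i\subset W_i$. Each $R_i$ meets the sphere in the same $2n$-gon $D$, and the sides of $D$ lie alternately in $\del R_1$ and $\del R_2$. Let $D'$ be the complementary $2n$-gon in the sphere. The \emph{dual surface}
\[
R'=(R\setminus D)\cup D'
\]
is another Seifert surface for $\del R$, with $\chi(R')=\chi(R)$. It goes back to Gabai \cite{Ga2}, and its use in producing disjoint Seifert surfaces is well known; see \cite{Sa}.

We can isotope $M(R_i)$ into the interior of $W_i$, by shrinking the ball $W_{3-i}$ into the component of $C(R_i)$ that contains $D$. Call the result $M_i$. Then $M_1\sqcup M_2$ is a split union with exterior $C(R_1)\#C(R_2)$, where the sum is formed in the components containing $D$. Up to isotopy it depends on nothing else about the Murasugi sum. In particular, $M(R_1\natural R_2)$ reduces to $M_1\sqcup M_2$, since the summing sphere of a boundary connected sum meets the complement in a product disk.

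\begin{lem}\label{lem:dual}
The dual surface can be pushed off $R$ in $X$ so that $M(R)|R'=Z_1\sqcup Z_2$, where $Z_i$ reduces to $M_i$.
\end{lem}

\begin{proof}
Say that the positive side of $D$ faces $W_2$. Since $\del D'=\del D$ as oriented curves, the positive side of $D'$ faces $W_1$. Along each side of $D$, one of the surfaces $R_i\setminus D$ arrives at the sphere. There $R$ turns one way, onto $D$, and $R'$ turns the other way, onto $D'$. The side of $R_i\setminus D$ that faces $D'$ is the positive side if $i=1$, and the negative side if $i=2$. So we make $R'$ disjoint from $R$ by pushing it to the positive side along $R_1\setminus D$, and to the negative side along $R_2\setminus D$.

The region $Z_2$ that runs from the positive side of $R$ to the negative side of $R'$ has two parts. One is the thin layer $(R_1\setminus D)\times I$. The other is $W_2$ with a neighborhood of $R_2$ removed. This second part is entered through the positive side of $R_2$, including $D$. It is left through $D'$ and the negative side of $R_2\setminus D$. Pushing $D'$ across $W_1$ to the negative side of $D$ turns it into $M(R_2)$, so it is $M_2$.

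The thin layer is attached to $M_2$ along rectangles in the sutures, one for each side of $D$ that lies in $\del R_2$. Every component of $R_1\setminus D$ meets $\del R$. Hence $Z_2$ reduces to $M_2$. The other region $Z_1$ is treated in the same way.
\end{proof}

By Lemmas~\ref{lem:cable} and~\ref{lem:dual}, the complement of $c(R,R')$ reduces to $M_1\sqcup M_2$.

\subsection{The supported contact structures}

\begin{prop}\label{prop:tight}
Let $R=R_1*R_2$, with dual surface $R'$. Up to isotopy,
\begin{align*}
\eta\big(c(R,R),M(R)\big)&=\eta\big(R,M(R)\big),\\
\eta\big(c(R,R'),M_1\sqcup M_2\big)&=\eta\big(R_1\natural R_2,M_1\sqcup M_2\big).
\end{align*}
The structure in the second line has $\Spinc$ structure $\s(R_1)\#\s(R_2)$.
\end{prop}

\begin{proof}
The two exteriors are $C(R)$ and $C(R_1)\#C(R_2)$. Each carries only one tight contact structure with the given dividing set. Indeed, cut along a complete system of product disks. In a tight structure, each disk can be made convex with a single dividing arc. What remains is a union of balls, and in the second case one copy of $S^2\times I$, with a connected dividing set on each boundary sphere. On these the tight structure is unique \cite{El2}. On $C(R_1)\#C(R_2)$ it is the connected sum of the two standard structures, which gives the last assertion. It remains to show that all four structures are tight.

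The structure $\eta(R,M(R))$ is tight by definition. For the others, we close up the exterior in a different way, treating the components separately if the result is disconnected.

Consider first $C(R)$. Replace $M(R)$ by the product $R\times I$, glued so that $R$ becomes the page of the open book $(R,\mathrm{id})$. This open book supports a Stein fillable, hence tight, contact structure. Since $c(R,R)$ lies in $C(R)$, it survives, and it is now the page of the $(2,1)$-cable of this open book. By Baker, Etnyre and Van Horn-Morris \cite{BEV}, cabling each binding component with a positive slope does not change the supported contact structure. So the open book with page $c(R,R)$ supports a tight structure $\xi$.

The structure supported by an open book is the one that is standard on a neighborhood of the page and on the complementary product \cite{To}. Here the complementary product is the union of the piece $Q\times I$ of our partial open book and the product that replaced $M(R)$. Its standard structure may be assembled from the standard structures on these two pieces. Hence $\xi$ restricts to $\eta(c(R,R),M(R))$ on $C(R)$, and this structure is tight.

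Now consider $C(R_1)\#C(R_2)$. Replace each $M_i$ by $R_i\times I$ in the same way. Then $R$ becomes a Murasugi sum of the pages of $(R_1,\mathrm{id})$ and $(R_2,\mathrm{id})$. Monodromies compose under Murasugi sum \cite{St,Ga3}, so $R$ is again the page of $(R,\mathrm{id})$. The regions $Z_i$ of Lemma~\ref{lem:dual} become products, so $R'$ is another page, and $c(R,R')$ is the page of the $(2,1)$-cable. The argument above shows that $\eta(c(R,R'),M_1\sqcup M_2)$ is tight. Finally, the same replacement makes $R_1\natural R_2$ the page of an open book with identity monodromy, so $\eta(R_1\natural R_2,M_1\sqcup M_2)$ is tight too.
\end{proof}

\section{Main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Let $R'$ be the dual surface. The two Seifert surfaces for the cable are $c(R,R)$ and $c(R,R')$. By Proposition~\ref{prop:tight} and Theorem~\ref{thm:giroux}, the first is positively stably equivalent to $R$, and the second to $R_1\natural R_2$.

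If $R_1$ and $R_2$ are connected, then so are $R$, $R_1\natural R_2$, both cable surfaces, and all their stabilizations. If $R_1$ and $R_2$ are minimal, then so are $R$ and $R_1\natural R_2$ by \ref{T3}. By \ref{T3} again, so is every surface stably equivalent to one of them.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:principle} and~\ref{cor:LG}]
Put $h=f(H^+)$ and $x=f(c(R,R))=f(c(R,R'))$. Theorem~\ref{thm:sum} gives non-negative integers $a,a',b,b'$ with
\[
f(R)\,h^{a}=x\,h^{a'},\qquad f(R_1)f(R_2)\,h^{b}=x\,h^{b'}.
\]
Each plumbing lowers the Euler characteristic by one, and $\chi(R)=\chi(R_1\natural R_2)$. Hence $a-a'=b-b'$. It follows that
\[
f(R)\,h^{a+b'}=x\,h^{a'+b'}=f(R_1)f(R_2)\,h^{a'+b},
\]
where the two outer exponents are equal. Cancelling proves Corollary~\ref{cor:principle}. Corollary~\ref{cor:LG} is the case $f=\mathrm{top}$, whose hypotheses are established in \cite{LV}.
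\end{proof}

We record a consequence of Lemmas~\ref{lem:cable} and~\ref{lem:dual} and Proposition~\ref{prop:tight}:
\begin{equation}\label{eq:sum}
\parbox{0.85\textwidth}{\emph{Cutting $(M(R_1*R_2),\s(R_1*R_2))$ along the dual surface gives a pair that reduces to the split union of $(M(R_1),\s(R_1))$ and $(M(R_2),\s(R_2))$.}}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
By \ref{T2} and Lemma~\ref{lem:reduced}, a minimal surface $R$ for a non-split link determines a reduced taut pair. We check that plumbing does not change it. Apply \eqref{eq:sum} with $R_1=R$ and $R_2=H^\pm$. Here $M_2$ is a product, so $Z_2$ is a product. Cutting along the dual surface and discarding $Z_2$ thus removes only a collar of one of the surfaces $\del_\pm M(R*H^\pm)$. This changes the pair by an isotopy. What remains is $Z_1$, and by \eqref{eq:sum} it reduces to $(M(R),\s(R))$.

So the map is well defined. It is injective by the second part of Proposition~\ref{prop:adapted}. It is surjective by the first part, since a surface adapted to a taut pair is minimal and has non-split boundary, by \ref{T1} and \ref{T2}.
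\end{proof}

\begin{rem}\label{rem:change}
The surfaces $R_1*R_2$ and $R_1\natural R_2$ need not be stably equivalent. Let each $R_i$ be an unknotted annulus with two full twists, and let $R$ be their plumbing, a once-punctured torus. The complement of $R_1\natural R_2$ reduces to two solid tori with two sutures each, and this pair is reduced. If $M(R)$ reduced to it, the surface $Q$ of Definition~\ref{def:moves} would be connected, with five boundary components and $\chi(Q)=-1$. No such surface exists.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
Let $\mathcal L$ be the set of non-split links modulo plumbing Hopf bands onto minimal surfaces. Let $\mathcal N$ be the set of taut pairs modulo isotopy, reduction and cutting.

Send a link $L$ to $(M(R),\s(R))$, for a minimal Seifert surface $R$. By Kakimizu \cite{Ka} (see also \cite{PS}), any two minimal surfaces for a non-split link are joined by a sequence of minimal surfaces in which consecutive ones are disjoint in $X$. If $R$ and $R'$ are disjoint, then cutting $M(R)$ along $R'$ and cutting $M(R')$ along $R$ give the same pair. So the class in $\mathcal N$ depends only on $L$. By Theorem~\ref{thm:surfaces} it is unchanged by Hopf plumbing, and we obtain a map $\mathcal L\to\mathcal N$.

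Conversely, send a taut pair $(N,\s)$ to the boundary of an adapted surface $R$. By Proposition~\ref{prop:adapted}, its class in $\mathcal L$ does not depend on $R$. Reduction does not change this class, because $R$ remains adapted. Let $S\subset N$ be horizontal, and write $M(R)=N\cup(Q\times I)$. Then
\[
R'=S\cup\big(Q\times\{\tfrac12\}\big)
\]
is a Seifert surface disjoint from $R$, with the same Euler characteristic, and $M(R)|R'$ reduces to $N|S$. By Lemma~\ref{lem:cable}, $c(R,R)$ is adapted to $(N,\s)$, and $c(R,R')$ is adapted to the cut pair. These two surfaces have the same boundary and the same Euler characteristic. By \ref{T1} and \ref{T2}, the cut pair is therefore taut, and it has the same image in $\mathcal L$ as $(N,\s)$. We obtain a map $\mathcal N\to\mathcal L$, which is inverse to the first.

We turn to the group. First, a Murasugi sum $R_1*R_2$ of minimal surfaces for non-split links has non-split boundary. Indeed, $M_1\sqcup M_2$ is taut, so by \ref{T1} and \ref{T2} the complements of $c(R,R')$, $c(R,R)$ and $R$ are taut in turn. Let $K_0$ be the group defined like $\KK$, but using only non-split links.

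Now let $L$ have split components $L^1,\dots,L^k$. A minimal surface for $L$ is incompressible, so it is a split union of minimal surfaces for the $L^j$. A Murasugi sum involves only the one that contains the polygon, and leaves the others split. Hence
\[
L\longmapsto\Big(k-1,\ \sum_j[L^j]\Big)
\]
defines a homomorphism $\KK\to\Z\oplus K_0$. It is an isomorphism, since the split union of two links is a connected sum of these links with the two-component unlink.

Next, $P$ is a homomorphism by \cite[Corollary~1.3]{CHS}. The two trefoils are plumbings of two Hopf bands of the same sign, which gives $P(H^+)=1$ and $P(H^-)=t$. So $B$, together with the lowest exponent of $P$, defines a homomorphism $K_0\to\Z^2$ that takes $H^+$ to $(1,0)$ and $H^-$ to $(1,1)$. Therefore
\[
K_0\cong\Z^2\oplus K_0/\langle H^+,H^-\rangle .
\]

It remains to identify the last summand with $\G$. The former is generated by $\mathcal L$, with the Murasugi sum relations, and the latter by $\mathcal N$, with the split union relations. By \eqref{eq:sum}, the bijection $\mathcal L\to\mathcal N$ takes each Murasugi sum relation to a split union relation. Conversely, let $(N,\s)$ be a split union of $(N_1,\s_1)$ and $(N_2,\s_2)$, and let $R_i$ be adapted to $(N_i,\s_i)$. Form $R_1\natural R_2$ along the components that lie in the components of $C_1$ and $C_2$ where the connected sum $C_1\#C_2$ is made. By Proposition~\ref{prop:tight}, it is adapted to $(N,\s)$. So every split union relation comes from a connected sum.
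\end{proof}

\section{The image and kernel of the Poincar\'e polynomial}\label{sec:geo}

\subsection{Geography of the top group}
All Floer homology groups have $\F_2$ coefficients. A contact structure $\zeta$ on a sutured manifold $N$ has an invariant $\EH(\zeta)\in\SFH(-N)$. It lies in the summand given by the $\Spinc$ structure of $\zeta$, and vanishes if $\zeta$ is overtwisted \cite{HKM1}. We use the following facts.

\begin{enumerate}[leftmargin=*,label=(F\arabic*)]
\item\label{F1} Reduction does not change $\SFH$, and an irreducible balanced sutured manifold with $\SFH\neq0$ is taut \cite{Ju1}. If $R$ is a minimal surface of genus $g$ for a knot $K$, then $\HFK(K,g)\cong\SFH(M(R))$ \cite{Ju2}.
\item\label{F2} Let $N'$ be obtained from $N$ by decomposing along a convex surface with boundary-parallel dividing set. Then the gluing map $\SFH(-N')\to\SFH(-N)$ is injective. For every contact structure $\zeta'$ on $N'$, it takes $\EH(\zeta')$ to the invariant of the reglued structure. See \cite[Theorem~6.2]{HKM1} and \cite[Theorem~1.3 and Proposition~6.4]{HKM2}.
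\item\label{F3} A transverse knot $K$ in $(S^3,\xi)$ has an invariant $\theta(K,\xi)\in\HFK(-S^3,K)$ \cite{LOSS}. Its Alexander and Maslov gradings satisfy $A=\frac12(sl(K)+1)$ and $2A-M=d_3(\xi)$, where $d_3$ is normalized to vanish on the standard structure \cite{OS}.
\item\label{F4} The class $\theta(K,\xi)$ is the invariant $\EH$ of a contact structure on the knot exterior with two meridional sutures \cite{SV}. Suppose that $K=\del R$ and that $\xi$ is standard on $C(R)$. Then $R$ can be made convex in this structure, with a single boundary-parallel dividing arc, and decomposing along it gives $\xi|_{M(R)}$. This is shown in \cite{EV} for the page of an open book, by a construction that takes place inside $C(R)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:geography}]
Write the given polynomial as $f=t^{m_1}+\dots+t^{m_n}$, allowing repeated exponents.

\emph{Step 1: a sutured handlebody.}
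Let $\alpha$ and $\beta$ be oriented circles that cross in $n$ points, with signs $(-1)^{m_1},\dots,(-1)^{m_n}$. Let $\Sigma=A_\alpha\cup A_\beta$ be an oriented regular neighborhood of their union, consisting of two annuli that overlap in squares $D_1,\dots,D_n$. Let $N$ be the sutured manifold with Heegaard diagram $(\Sigma,\alpha,\beta)$. Every region of this diagram meets $\del\Sigma$, so the differential vanishes and $\dim\SFH(N)=n$.

Concretely, $N$ is a union of two balls, each having two sutures. One is $A_\alpha\times I$ with a $2$-handle attached below, and the other is $A_\beta\times I$ with a $2$-handle attached above. They are glued along the squares $D_j$. So $N$ is a handlebody of genus $n-1$, and it is taut by \ref{F1}.

Each $\del D_j$ crosses the sutures four times. In a tight structure, a convex $D_j$ therefore has one of two dividing sets. Both are boundary-parallel, and the relative Euler class evaluates to $+1$ on one and to $-1$ on the other. They correspond to the sutured decompositions along $D_j$ with its two orientations. One of these decompositions pulls $A_\alpha$ and $A_\beta$ apart at $D_j$; call its dividing set \emph{standard}.

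Decomposing in the standard way along all $D_j$ with $j\neq i$ leaves a ball with one suture. Give this ball its tight contact structure and reglue, to obtain a contact structure $\zeta_i$ on $N$. By \ref{F2}, $\EH(\zeta_i)\neq0$, so $\zeta_i$ is tight. Its dividing set on $D_i$ is not standard, since otherwise cutting along $D_i$ would leave two tight balls with disconnected dividing sets.

Thus the Euler classes of $\zeta_i$ and $\zeta_n$ differ on $D_i$ and $D_n$ only. The difference $y_i\in H_1(N)$ of their $\Spinc$ structures is, up to sign, the loop that passes through $D_i$ and $D_n$. The classes $y_1,\dots,y_{n-1}$ form a basis of $H_1(N)$. In particular, the $\EH(\zeta_i)$ lie in distinct summands, and they form a basis of $\SFH(-N)$.

\emph{Step 2: a family of knots.}
Embed $N$ in $S^3$, and let $\eta$ be any contact structure on its exterior $C$ with convex boundary divided by the sutures. By Theorem~\ref{thm:giroux}, $\eta=\eta(R,N)$ for some $R$. This surface is connected, because $C$ is. After plumbing positive Hopf bands, we may assume that its boundary is a knot $K$. By \ref{T1} and \ref{T2}, $R$ is minimal; let $g$ be its genus. By \ref{F1}, the top group of $K$ has dimension $n$.

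The contact structures $\xi_i=\zeta_i\cup\eta$ on $S^3$ are standard on $C(R)$, and $K$ is transverse with $sl(K)=2g-1$ in each. By \ref{F2} and \ref{F4}, the classes $\theta(K,\xi_i)$ are the images of the $\EH(\zeta_i)$ under a single injective linear map. By \ref{F3}, they form a basis of $\HFK(-S^3,K,g)$, in Maslov gradings $2g-d_3(\xi_i)$. The symmetries of knot Floer homology make $\HFK_d(S^3,K,g)$ dual to $\HFK_{2g-d}(-S^3,K,g)$. Hence
\begin{equation}\label{eq:P}
P(K)=\sum_{i=1}^n t^{d_3(\xi_i)} .
\end{equation}

The value of $P(K)$ at $t=-1$ is the coefficient of $t^g$ in the Alexander polynomial, which is the determinant of the Seifert form up to sign. The Seifert form presents
\[
H_1(M(R),\del_-M(R))\cong H_1(N,\del_-N)\cong\Z/(\alpha\cdot\beta),
\]
and $\alpha\cdot\beta=f(-1)$. So $P(K)(-1)=\pm f(-1)$. Both polynomials have $n$ terms. After reordering the $m_i$, we therefore have
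\begin{equation}\label{eq:parity}
d_3(\xi_i)-d_3(\xi_n)\equiv m_i-m_n\pmod2\qquad\text{for all }i.
\end{equation}

\emph{Step 3: choosing $\eta$.}
Trivialize $TS^3$. All our plane fields agree near $\del N$. Their common Gauss map $\del N\to S^2$ has degree zero, since it extends over $N$. Fix a homotopy of it to a constant map. The Pontryagin--Thom construction then represents each $\zeta_i$ by a framed link $\Lambda_i\subset N$, and $\eta$ by a framed link $\Lambda\subset C$. We have $[\Lambda_i]-[\Lambda_n]=\pm y_i$. Up to a fixed sign and a fixed additive constant, $d_3(\xi_i)$ is the Hopf invariant
\[
\mathrm{fr}(\Lambda_i)+\mathrm{fr}(\Lambda)+2\,\mathrm{lk}(\Lambda_i,\Lambda),
\]
where $\mathrm{fr}$ denotes the linking number of a framed link with its push-off.

Every framed link $\Lambda\subset C$ comes from some contact structure $\eta$ \cite{El1}. Changing $\Lambda$ changes $d_3(\xi_i)-d_3(\xi_n)$ only through the term $\pm2\,\mathrm{lk}(y_i,\Lambda)$. The linking pairing $H_1(N)\times H_1(C)\to\Z$ is perfect by Alexander duality, and the $y_i$ form a basis. So by \eqref{eq:parity} we can choose $[\Lambda]$ such that $d_3(\xi_i)-d_3(\xi_n)=m_i-m_n$ for all $i$. We can then choose the framing of $\Lambda$ such that $d_3(\xi_n)=m_n$. Now \eqref{eq:P} gives $P(K)=f$.
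\end{proof}

\subsection{Counting knot exteriors}
Choose hyperbolic knots $J_1,J_2,\dots$ whose exteriors $E_1,E_2,\dots$ are pairwise non-homeomorphic. Let $N$ be taut. A $\pi_1$-injective copy of $E_k$ in $N$ determines a conjugacy class of subgroups of the fundamental group of a component of $N$. Let $\nu_k(N)$ be the number of such conjugacy classes. Each copy is isotopic to a piece of the torus decomposition of $N$, so $\sum_k\nu_k(N)$ is finite.

\begin{lem}\label{lem:count}
The numbers $\nu_k$ define a homomorphism $\G\to\bigoplus_k\Z$.
\end{lem}

\begin{proof}
They are additive under split union, and vanish on balls. So it suffices to show that $\nu_k$ is unchanged by decomposing along a surface $S$ that is either a product disk or horizontal. In both cases $S$ is incompressible; for a horizontal surface this is because $N|S$ is taut.

We first isotope $S$ off a given copy $E$ of $E_k$. For a disk this is standard. If $S$ is horizontal, make it meet the torus $\del E$ minimally, so that all curves of intersection are essential. A loop in $E$ has the same algebraic intersection number with $S$ as with $\del_+N$, namely zero, since the two surfaces differ by a cycle in $S^3$. Hence $S\cap\del E$ is null-homologous in $\del E$. We can therefore replace $S\cap E$ by disjoint annuli near $\del E$, compatibly with orientations.

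Discard any closed components of the result; none of them is a sphere. We obtain a surface with the same boundary as $S$, and with Euler characteristic at least $\chi(S)-\chi(S\cap E)$. This surface extends to a Seifert surface for the boundary of an adapted surface, as in the proof of Theorem~\ref{thm:links}. The adapted surface is minimal, so $\chi(S\cap E)\geq0$. Thus $S\cap E$ consists of incompressible annuli. These are boundary-parallel because $E$ is hyperbolic, so $S\cap E$ is empty.

Every conjugacy class counted for $N$ thus comes from the decomposed manifold. Conversely, the decomposition splits the fundamental group of each component over free groups. The group $\pi_1(E)$ is not free, so it fixes a unique vertex of the Bass--Serre tree. Hence classes that are distinct in the decomposed manifold remain distinct in $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
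The homomorphism $P$ is surjective by Theorem~\ref{thm:geography}. Since $P(H^+)=1$ and $B(H^+)=1$, so is $P\oplus B$.

By Theorem~\ref{thm:links} and Lemma~\ref{lem:count}, the $\nu_k$ define a homomorphism $\nu\colon\KK\to\bigoplus_k\Z$. Give $E_k\subset S^3$ two meridional sutures. It is taut, and its exterior admits a $\Spinc$ structure. Choose an adapted surface whose boundary is a knot $K_k$. Then $\nu(K_k)$ is the $k$th standard basis vector.

The proof of Theorem~\ref{thm:geography} gives a knot $K_k'$ with $P(K_k')=P(K_k)$, which bounds a surface adapted to a handlebody. Hence $\nu(K_k')=0$. The element
\[
[K_k]-[K_k']-\big(B(K_k)-B(K_k')\big)[H^+]
\]
lies in the kernel of $P\oplus B$, and $\nu$ takes it to the $k$th basis vector. So the kernel surjects onto $\bigoplus_k\Z$, and this surjection splits.

Finally, a copy of $E_k$ counted by $\nu_k(L)$ is $\pi_1$-injective in the exterior $X$ of $L$, and is disjoint from a Seifert surface. If $L$ is hyperbolic, the boundary of such a copy is parallel to $\del X$, and so the copy is isotopic to all of $X$. This is impossible, since a meridian of $L$ meets every Seifert surface. Thus $\nu$ vanishes on hyperbolic links, and they do not generate $\KK$.
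\end{proof}

\end{document}
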